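\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[A short derivation of the (CR) equation]{A short derivation of the continuous resonant equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buckmaster, Germain, Hani and Shatah proved that small solutions of the cubic Schr\"odinger equation on a torus of large size $L$ follow the continuous resonant (CR) equation up to the resonant time-scale. Their argument combines the circle method with normal forms of arbitrarily high order. We give a short, self-contained proof that uses neither. The resonant sums are evaluated by Poisson summation on hyperplanes, and the non-resonant terms are handled by one contraction argument over a period of the linear flow. The proof covers every dimension $n\geq 2$ and the logarithmic correction for $n=2$. It also requires less regularity and replaces the losses $L^\gamma$ by powers of $\log L$.
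\end{abstract}

\maketitle

\section{Introduction}

\subsection{The cubic Schr\"odinger equation on a large torus}
Let $n\ge 2$, and let $\T^n_L=\R^n/L\Z^n$. We study
\begin{equation}\label{NLS}\tag{NLS}
\boxed{-i\partial_t u+\frac1{2\pi}\Delta u=\epsilon^2|u|^2u,\qquad x\in\T^n_L,}
\end{equation}
for large $L$ and small $\epsilon$. On such a domain waves do not disperse to infinity, and even a weak nonlinearity eventually reshapes the spectrum of the solution. The problem is to describe this slow change by an equation that no longer involves the lattice of frequencies $\Z^n_L=L^{-1}\Z^n$.

Faou, Germain and Hani \cite{FGH} found such an equation for $n=2$ and justified it when $\epsilon<L^{-1-\gamma}$. Buckmaster, Germain, Hani and Shatah \cite{BGHS} reached every dimension, under the much weaker condition that $\epsilon^2L^\gamma$ be small for some $\gamma>0$. They count resonances with the circle method in the form of \cite{DFI,HB}, and they remove the other interactions by a normal form whose order grows as $\gamma\to0$. The limiting equation is analyzed in \cite{BGHS2}, and a vector version is derived in \cite{Zhang}. The circle method for such weighted sums is developed further, for general quadratic forms, in \cite{Getz,DKMV}. Our aim is to prove the approximation theorems of \cite{BGHS} by elementary means.

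\subsection{The resonant sum and its limit}
Write $e(\alpha)=e^{2\pi i\alpha}$ and
\[
u(t,x)=\frac1{L^n}\sum_{K\in\Z^n_L}a_K(t)\,e(|K|^2t+K\cdot x).
\]
The mode $K$ is forced by the triples $(K_1,K_2,K_3)=(K+x,K+x+y,K+y)$, for which
\[
|K_1|^2-|K_2|^2+|K_3|^2-|K|^2=-2x\cdot y .
\]
Accordingly, given $f_1,f_2,f_3$ and $K$, we put
\begin{equation}\label{eq:WK}
W_K(x,y)=f_1(K+x)\,\overline{f_2(K+x+y)}\,f_3(K+y).
\end{equation}
For a function $W$ of $z=(x,y)\in\R^n\times\R^n$ and for $m\in\Z$, let
\[
\Sigma_m(W)=\sum_{\substack{x,y\in\Z^n\\ x\cdot y=m}}W\Big(\frac xL,\frac yL\Big),\qquad
\cI(W)=\int_{\R^n}\frac1{|x|}\int_{H_x}W(x,y)\,dy\,dx .
\]
Here $H_x$ is the hyperplane orthogonal to $x$, with its Lebesgue measure, so that $\cI(W)$ is the integral of $W$ against $\delta_\R(x\cdot y)$. Set
\[
Z=Z_n(L)=\begin{cases}\frac{\zeta(n-1)}{\zeta(n)}L^{2n-2}&\text{if }n\ge3,\\[.3em] \frac1{\zeta(2)}L^2\log L&\text{if }n=2,\end{cases}
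\qquad T_R=\frac{L^{2n}}{\epsilon^2Z},
\]
and define the trilinear operators
\[
\cR_m(f_1,f_2,f_3)(K)=\frac1Z\,\Sigma_m(W_K),\qquad \cT(f_1,f_2,f_3)(K)=\cI(W_K).
\]
We abbreviate $\cR_m(f,f,f)$ to $\cR_m(f)$, and similarly for other trilinear maps. Then \eqref{NLS} reads
\begin{equation}\label{eq:profile}
-i\partial_ta=\frac1{T_R}\sum_{m\in\Z}e\Big(-\frac{2mt}{L^2}\Big)\cR_m(a).
\end{equation}
Keeping only $m=0$, measuring time in units of $T_R$, and replacing $\cR_0$ by its limit $\cT$ leads to the continuous resonant equation\footnote{We normalize $\cT$ as in \cite[Theorem 5]{BGHS}, with $\delta_\R(x\cdot y)$. This is the normalization that matches the constant $Z_n(L)$. Theorem numbers in \cite{BGHS} refer to the arXiv version of October 2016.}
\begin{equation}\label{CR}\tag{CR}
\boxed{-i\partial_tg=\cT(g,g,g),\qquad g=g(t,\xi),\quad \xi\in\R^n.}
\end{equation}
We justify the two approximations as follows.

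\underline{From $\cR_0$ to $\cT$.} For fixed $x$ the condition $x\cdot y=0$ is linear, so Poisson summation applies to the sum over $y$. The zero frequency gives $\cT$. Each other frequency determines a rank two lattice containing $x$. Such a lattice has only $O(L^2)$ points in a cube of side $L$, and this gives the error estimate. The sums with $m\neq0$ are bounded by comparison with $m=0$.

\underline{From \eqref{eq:profile} to its resonant part.} The right side of \eqref{eq:profile} is periodic in time. Each of its Fourier coefficients $\cR_m$ has norm $O(1)$, although their sum may have size $L^2$. Integration in time divides by the frequency, and so it should cost only a harmonic sum. We choose a norm in which this is true for the full nonlinear problem. A contraction argument then shows that one period of \eqref{eq:profile} is, up to a small error, one Euler step for the resonant equation.

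Several ingredients have a history. Counting points on $x\cdot y=0$ one hyperplane at a time is classical in the geometry of numbers \cite{Schmidt,Thunder}, and orthogonal lattices appear in counting estimates for wave turbulence in \cite{CG}. The parametrization of planar resonances by primitive vectors, followed by M\"obius inversion, comes from \cite{FGH}. The pairing of a bound uniform in $m$ with the sum of $1/|m|$ already drives the normal form estimates of \cite{BGHS}. Our norm is a variant of the Fourier restriction norms of Bourgain \cite{Bourgain}, in the Fourier--Lebesgue form used for instance in \cite{GH}. Comparing solutions at multiples of the period is the viewpoint of stroboscopic averaging; see \cite{CCMM}. We use no result from these papers.

\subsection{Main results}
The spaces $X^\ell$ and $X^{\ell,N}$ are defined at the end of this section. Let
\[
\delta_n(L)=\begin{cases}L^{-1}\log L&\text{if }n\ge3,\\ (\log L)^{-1}&\text{if }n=2.\end{cases}
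\]

\begin{theorem}\label{thm1}
Let $n\ge2$, $\ell>n$ and $M,B>0$. There are $c,C>0$, depending only on these parameters, with the following property. Let $g$ solve \eqref{CR} on $[0,M]$, with
\[
\sup_{0\le t\le M}\|g(t)\|_{X^{\ell+n,n+1}(\R^n)}\le B .
\]
If $L\ge C$ and $\epsilon^2\log^3L\le c$, then the solution of \eqref{NLS} with $a_K(0)=g(0,K)$ exists on $[0,MT_R]$, and on that interval
\[
\Big\|a_K(t)-g\Big(\frac t{T_R},K\Big)\Big\|_{X^\ell(\Z^n_L)}\le C\big(\delta_n(L)+\epsilon^2\log^3L\big).
\]
\end{theorem}

For $n=2$ the rate improves once the second term in the expansion of the resonant sum is kept. This term is
\begin{equation}\label{eq:C}
\cC(f_1,f_2,f_3)(K)=\lim_{L\to\infty}\Big(\frac{\Sigma_0(W_K)}{L^2}-\frac{\log L}{\zeta(2)}\,\cI(W_K)\Big).
\end{equation}
We prove that the limit exists in Theorem \ref{thm:asymp}. The correction operator of \cite{BGHS} is the coefficient of $L^2$ in the same expansion, so it is the operator \eqref{eq:C}.

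\begin{theorem}\label{thm2}
Let $n=2$, $\ell>2$ and $M,B>0$. There are $c,C>0$, depending only on these parameters, with the following property. Let $g$ solve
\[
-i\partial_tg=\cT(g,g,g)+\frac{\zeta(2)}{\log L}\,\cC(g,g,g)
\]
on $[0,M]$, with $\sup_t\|g(t)\|_{X^{\ell+5,5}(\R^2)}\le B$. If $L\ge C$ and $\epsilon^2\log^3L\le c$, then the solution of \eqref{NLS} with $a_K(0)=g(0,K)$ exists on $[0,MT_R]$, and on that interval
\[
\Big\|a_K(t)-g\Big(\frac t{T_R},K\Big)\Big\|_{X^\ell(\Z^2_L)}\le C\big(L^{-1}+\epsilon^2\log^3L\big).
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{BGHS}. There one assumes $\ell>2n$, smallness of $\epsilon^2L^\gamma$, and a bound in the smaller space $X^{\ell+n+2,3n+3}$, respectively $X^{\ell+6,15}$. The errors there are $\epsilon^2L^\gamma$ plus $L^{-1+\gamma}$ for $n\ge3$, plus $(\log L)^{-1}$ for $n=2$, and plus $L^{-1/3+\gamma}$ for the corrected equation. Since $\log^3L\le C_\gamma L^\gamma$, all of these follow from the bounds above.
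\end{remark}

Section \ref{sec:poisson} treats lattice sums whose weight is supported in one cube. Sections \ref{sec:upper} and \ref{sec:asymp} deduce bounds and asymptotics for the operators $\cR_m$. The theorems are proved in Section \ref{sec:avg}, and higher power nonlinearities are discussed in Section \ref{sec:p}.

\subsection*{Notations}
The number $L\ge3$ is real. We write $\jb{x}=(1+|x|^2)^{1/2}$ and
\[
\|f\|_{X^\ell}=\sup_x\,\jb{x}^\ell|f(x)|,\qquad \|f\|_{X^{\ell,N}}=\sum_{|\alpha|\le N}\|\partial^\alpha f\|_{X^\ell}.
\]
The first norm is used on both $\R^n$ and $\Z^n_L$, and the second for $f\in C^N(\R^n)$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $n$ and $\ell$, unless stated otherwise. Cubes have sides parallel to the axes. A vector of $\Z^n$ is \emph{primitive} if its coordinates have greatest common divisor $1$.

Evolution equations are understood in integrated form, one frequency at a time. Since $\ell>n$, the solutions of \eqref{NLS} that we construct are continuous in time with values in the Wiener algebra of $\T^n_L$. In that class uniqueness follows from Gronwall's inequality.

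We use the Poisson formula on a lattice of rank $d$ for continuous $f$ with $|f|+|\widehat f|\lesssim\jb{\cdot}^{-d-1}$, where $\widehat f(\xi)=\int f(y)e(-\xi\cdot y)\,dy$. From number theory we need only the following facts about the Euler and M\"obius functions \cite{Apostol}: $\sum_{d\mid k}\phi(d)=k$, $\sum_{d\mid k}\mu(d)=\mathbf 1_{k=1}$, and
\begin{equation}\label{eq:arith}
L^{2n-2}\sum_{d\le L}\frac{\phi(d)}{d^n}=Z_n(L)+O(L^n),\qquad \sum_{d\le L}\frac{\mu(d)}{d^2}=\frac1{\zeta(2)}+O(L^{-1}).
\end{equation}

\section{Lattice sums and Poisson summation}\label{sec:poisson}

This section is devoted to the following estimate.

\begin{proposition}\label{prop:local}
Let $j\in\Z^{2n}$, and let $W$ be supported in $j+[-2,2]^{2n}$ with $\|W\|_{C^{n+1}}\le1$. Then $\cI(|W|)\lesssim1$, and
\[
\big|Z^{-1}\Sigma_0(W)-\cI(W)\big|\lesssim\jb{j}^n\,\delta_n(L).
\]
\end{proposition}

\subsection{Preliminaries}
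For a subgroup $\Gamma\subset\Z^n$ of rank two, let $\det\Gamma$ be the area of a fundamental parallelogram.

\begin{lemma}\label{lem:lattice}
\emph{(i)} Let $v$ be primitive, and let $P$ be the orthogonal projection onto $H_v$. Then $\Z^n\cap H_v$ is a lattice in $H_v$ of covolume $|v|$, and its dual lattice is $P\Z^n$.

\emph{(ii)} The sum of $(\det\Gamma)^{-n-1}$ over all rank two subgroups $\Gamma\subset\Z^n$ is finite.

\emph{(iii)} Any such $\Gamma$ has $O(L^2)$ points in any cube of side $4L$.
\end{lemma}

\begin{proof}
(i) Complete $v$ to a basis $v,b_2,\dots,b_n$ of $\Z^n$. The dual basis is again a basis of $\Z^n$, and its last $n-1$ vectors generate $\Z^n\cap H_v$. Inside $H_v$ they are dual to $Pb_2,\dots,Pb_n$. The latter generate $P\Z^n$ and span a parallelepiped of volume $1/|v|$.

(ii) Complete a shortest nonzero vector $b_1$ of $\Gamma$ to a basis $b_1,b_2$ with $|b_1\cdot b_2|\le\frac12|b_1|^2$. Since $|b_2|\ge|b_1|$, we have $\det\Gamma\ge\frac{\sqrt3}2|b_1||b_2|$. The sum is therefore $\lesssim\big(\sum_{b\in\Z^n\setminus0}|b|^{-n-1}\big)^2<\infty$.

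(iii) Some pair of coordinates determines a point of the plane spanned by $\Gamma$.
\end{proof}

We also need the usual bound for Riemann sums. Let $G\in C^1(\R^n\setminus0)$ be integrable, let $h>0$, and put $Q_k=hk+[-\frac h2,\frac h2]^n$ for $k\in\Z^n$. The mean value theorem on each cube gives
\begin{equation}\label{eq:riemann}
\Big|h^n\sum_{k\ne0}G(hk)-\int G\Big|\lesssim\int_{Q_0}|G|+h^{n+1}\sum_{k\ne0}\sup_{Q_k}|\nabla G|.
\end{equation}
Note that $|x|\sim h|k|$ on $Q_k$ when $k\neq0$.

\subsection{Proof of Proposition \ref{prop:local}}
Write $j+[-2,2]^{2n}=Q\times Q'$, and choose $R\ge1$ with $R\sim\jb{j}$ and $|z|\le R$ on this cube. For $x\neq0$ and $\xi\in H_x$, let
\[
\widehat W(x,\xi)=\int_{H_x}W(x,y)\,e(-\xi\cdot y)\,dy,\qquad G(x)=\frac{\widehat W(x,0)}{|x|},
\]
so that $\cI(W)=\int G$. Both functions vanish for $x\notin Q$. The integrand is supported in a set of bounded diameter, so $\cI(|W|)\lesssim\int_Q|x|^{-1}dx\lesssim1$. Moreover
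\begin{equation}\label{eq:G}
|\widehat W(x,\xi)|\lesssim|\xi|^{-n-1},\qquad |G(x)|\lesssim\frac1{|x|},\qquad|\nabla G(x)|\lesssim\frac R{|x|^2}.
\end{equation}
The first bound is integration by parts. For the last one, we may permute coordinates and work near a point where $|x_n|\gtrsim|x|$. There, with $x=(x',x_n)$,
\[
G(x)=\frac1{|x_n|}\int_{\R^{n-1}}W\Big(x,y',-\frac{x'\cdot y'}{x_n}\Big)dy',
\]
and we differentiate under the integral, using $|x|,|y'|\le R$.

The terms with $x=0$ contribute $O(L^n)$ to $\Sigma_0(W)$. Any other $x\in\Z^n$ can be written as $x=\gcd(x)\,v$ with $v$ primitive. By Lemma \ref{lem:lattice}(i) and the Poisson formula,
\begin{equation}\label{eq:poisson}
\sum_{y\in\Z^n\cap H_x}W\Big(\frac xL,\frac yL\Big)=\frac{L^{n-1}}{|v|}\sum_{\xi\in P\Z^n}\widehat W\Big(\frac xL,L\xi\Big).
\end{equation}

\underline{The frequencies $\xi\neq0$.} Write $\xi=Pb$ with $b\in\Z^n$, and let $\Gamma=\Z v+\Z b$. This rank two group contains $x$ and satisfies $\det\Gamma=|v||\xi|$. Since $P\Gamma=\Z\xi$, the pair $(x,\Gamma)$ determines $\xi$ up to sign. The term of \eqref{eq:poisson} indexed by $\xi$ vanishes unless $x\in LQ$, in which case $|v|\le RL$. By \eqref{eq:G}, its size is then at most a constant times
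\[
\frac{L^{n-1}}{|v|}\Big(\frac{|v|}{L\det\Gamma}\Big)^{n+1}\le\frac{R^nL^{n-2}}{(\det\Gamma)^{n+1}}.
\]
Sum first over $x\in\Gamma\cap LQ$ and then over $\Gamma$. By Lemma \ref{lem:lattice}(iii) and (ii), the total is $O(R^nL^n)$.

\underline{The frequency $\xi=0$.} This term of \eqref{eq:poisson} equals $L^{n-2}\gcd(x)\,G(x/L)$. Since $\gcd(x)$ is the sum of $\phi(d)$ over the $d$ dividing $x$, we have so far
\begin{equation}\label{eq:main}
\Sigma_0(W)=L^{n-2}\sum_{d\ge1}\phi(d)\sum_{k\in\Z^n\setminus0}G\Big(\frac{dk}L\Big)+O(R^nL^n).
\end{equation}
If $d>L$, the inner sum has $O(1)$ nonzero terms, each of size $O(L/d)$, and it has none once $d>RL$. These $d$ contribute $O(RL^n)$.

If $d\le L$, we apply \eqref{eq:riemann} with $h=d/L$. Let $Q^*$ be the cube of side $6$ with the same center as $Q$. By \eqref{eq:G}, the right side of \eqref{eq:riemann} is
\[
\lesssim h^{n-1}+Rh\int_{Q^*\setminus Q_0}\frac{dx}{|x|^2}\lesssim R\,E(h),\qquad E(h)=\begin{cases}h&\text{if }n\ge3,\\ h\log(2/h)&\text{if }n=2.\end{cases}
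\]
So these $d$ contribute
\[
L^{2n-2}\sum_{d\le L}\frac{\phi(d)}{d^n}\Big(\cI(W)+O\big(R\,E(d/L)\big)\Big).
\]
By \eqref{eq:arith} the main term is $Z\,\cI(W)+O(L^n)$. The sum $\sum_{d\le L}d^{1-n}E(d/L)$ is $O(L^{-1}\log L)$ if $n\ge3$ and $O(1)$ if $n=2$, so the remainder is $O(RZ\delta_n(L))$. Finally $L^n\lesssim Z\delta_n(L)$ in every dimension, and the proposition follows. \qed

\section{Upper bounds on lattice sums}\label{sec:upper}

We next bound the operators $\cR_m$ on sequences, where no smoothness is available.

\begin{theorem}\label{thm:upper}
Let $\ell>n$. With all norms taken in $X^\ell(\Z^n_L)$,
\begin{align}
\sup_{m\in\Z}\|\cR_m(f_1,f_2,f_3)\|&\lesssim\|f_1\|\,\|f_2\|\,\|f_3\|,\label{eq:one}\\
\Big\|\sum_{m\in\Z}\cR_m(|f_1|,|f_2|,|f_3|)\Big\|&\lesssim L^2\,\|f_1\|\,\|f_2\|\,\|f_3\|.\label{eq:all}
\end{align}
\end{theorem}

The dependence on $K$, here and in the next section, is carried by the weight
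\[
w_K(z)=\jb{K+x}\jb{K+x+y}\jb{K+y}.
\]
Clearly $w_K(z)\sim w_K(z')$ when $|z-z'|\lesssim1$.

\begin{lemma}\label{lem:weight}
For $K\in\R^n$ and $\ell>n$,
\[
w_K(z)\gtrsim\jb{K}+\jb{z}\qquad\text{and}\qquad\sum_{j\in\Z^{2n}}w_K(j)^{-\ell}\lesssim\jb{K}^{-\ell}.
\]
\end{lemma}

\begin{proof}
The vectors $K,x,y$ are fixed linear combinations of $K+x$, $K+x+y$ and $K+y$. Hence the largest factor of $w_K(z)$ is $\gtrsim\jb K+\jb z$, which gives the first claim. For the second, bound the largest factor from below by a multiple of $\jb K$ and sum over the other two. This sum is $O(1)$ because any two of the three vectors run once through a translate of $\Z^{2n}$ as $(x,y)$ runs through $\Z^{2n}$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $Q,Q'\subset\R^n$ be cubes of side $L$, and let $m\in\Z$. Then $x\cdot y=m$ has $O(Z)$ integer solutions in $Q\times Q'$.
\end{lemma}

\begin{proof}
Let $D=[-L,L]^n$. For each $x$, subtracting one solution $y$ from all the others injects the solutions $y\in Q'$ into the solutions $y'\in D$ of $x\cdot y'=0$. Now fix $y'$ and do the same with $x$. This shows that the count is at most the number of integer solutions of $x'\cdot y'=0$ in $D\times D$. That number is $O(Z)$, by Proposition \ref{prop:local} applied with $j=0$ to a fixed nonnegative bump function equal to $1$ on $[-1,1]^{2n}$.
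\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Normalize $\|f_i\|=1$, so that $|W_K|\le w_K^{-\ell}$ on $\Z_L^{2n}$. Split $\R^{2n}$ into the cubes $j+[0,1)^{2n}$. By Lemma \ref{lem:count}, each cube carries $O(Z)$ terms of $\Sigma_m$. It carries $O(L^{2n})=O(L^2Z)$ terms for all $m$ together. Each term is $O(w_K(j)^{-\ell})$, and we sum over $j$ by Lemma \ref{lem:weight}.
\end{proof}

\section{Asymptotics of the resonant sum}\label{sec:asymp}

We now compare $\cR_0$ with $\cT$. When the $f_i$ are defined on $\R^n$, so is $\cR_0(f_1,f_2,f_3)$, and the norms in this section are taken on $\R^n$.

\begin{theorem}\label{thm:asymp}
Let $\ell>n$.

\emph{1)} If $\|f_i\|_{X^{\ell+n,n+1}}\le1$ for $i=1,2,3$, then
\[
\|(\cR_0-\cT)(f_1,f_2,f_3)\|_{X^\ell}\lesssim\delta_n(L).
\]

\emph{2)} If $n=2$ and $\|f_i\|_{X^{\ell+5,5}}\le1$ for $i=1,2,3$, then the limit \eqref{eq:C} exists, $\|\cC(f_1,f_2,f_3)\|_{X^\ell}\lesssim1$, and
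\[
\Big\|\Big(\cR_0-\cT-\frac{\zeta(2)}{\log L}\,\cC\Big)(f_1,f_2,f_3)\Big\|_{X^\ell}\lesssim\frac1L.
\]
\end{theorem}

\subsection{The leading term}
Take a smooth partition of unity $\sum_{j\in\Z^{2n}}\psi(z-j)=1$ with $\psi$ supported in $[-2,2]^{2n}$. By the Leibniz rule and Lemma \ref{lem:weight},
\[
\|\psi(\cdot-j)W_K\|_{C^{n+1}}\lesssim w_K(j)^{-\ell-n}\lesssim\jb j^{-n}w_K(j)^{-\ell}.
\]
Apply Proposition \ref{prop:local} to each piece and sum over $j$ by Lemma \ref{lem:weight}. All sums and integrals converge absolutely, and we obtain 1). \qed

\subsection{The correction term for $n=2$}
This subsection is needed only for Theorem \ref{thm2}. The idea is to differentiate in $L$, which removes the singularity responsible for the logarithm.

Fix $K$, and put $W=\jb K^\ell W_K$ and $V=-2W-z\cdot\nabla W$. By Lemma \ref{lem:weight}, uniformly in $K$,
\[
|\partial^\alpha W(z)|\lesssim\jb z^{-5}\quad(|\alpha|\le5),\qquad|\partial^\alpha V(z)|\lesssim\jb z^{-4}\quad(|\alpha|\le4).
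\]
Let $v^\perp$ be the rotation of $v$ by a right angle. Every nonzero integer solution $z$ of $x\cdot y=0$ can be written in exactly two ways as $z=(u_1v,u_2v^\perp)$, with $v$ primitive and $u\in\Z^2\setminus0$. Since $|z|=|u||v|$, the sum of $|z|^{-4}$ over these solutions is finite. Hence $\sigma(L)=L^{-2}\Sigma_0(W)$ satisfies $\sigma(3)=O(1)$ and may be differentiated term by term:
\begin{equation}\label{eq:sigma}
L^3\sigma'(L)=\Sigma_0(V)=V(0)+\sum_{v\text{ primitive}}\Phi\Big(\frac vL\Big),
\end{equation}
where $\Phi(\xi)=\frac12\sum_{u\in\Z^2\setminus0}V(u_1\xi,u_2\xi^\perp)$ for $\xi\neq0$.

\begin{lemma}\label{lem:Phi}
For $\xi\in\R^2\setminus 0$ we have $|\Phi(\xi)|+|\xi|\,|\nabla\Phi(\xi)|\lesssim\jb\xi^{-3}$.
\end{lemma}

\begin{proof}
Write $\xi=r\omega$ with $\omega=(\cos\theta,\sin\theta)$. For $u\in\R^2$ put $V_\theta(u)=V(u_1\omega,u_2\omega^\perp)$, and define $W_\theta$ in the same way. The functions $\Phi$, $r\partial_r\Phi$ and $\partial_\theta\Phi$ have the form $\frac12\sum_{u\ne0}U(ru)$, with $U$ equal to $V_\theta$, $u\cdot\nabla V_\theta$ and $\partial_\theta V_\theta$ respectively. In each case $|\partial^\beta U(u)|\lesssim\jb u^{-3}$ for $|\beta|\le3$. This proves the bound for $r\ge1$.

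Since $V_\theta=-\operatorname{div}(uW_\theta)$, we have $\int V_\theta=0$ for every $\theta$. It follows that $\int U=0$ in all three cases. As $|\widehat U|\lesssim\jb\cdot^{-3}$, the Poisson formula gives, for $r\le1$,
\[
\sum_{u\ne0}U(ru)=-U(0)+r^{-2}\sum_{k\ne0}\widehat U(k/r)=O(1).\qedhere
\]
\end{proof}

By Lemma \ref{lem:Phi} and \eqref{eq:riemann}, the sum $\sum_{k\ne0}\Phi(hk)$ equals $h^{-2}\int\Phi+O(h^{-1})$ for $h\le1$, and it is $O(h^{-3})$ for $h\ge1$. M\"obius inversion and \eqref{eq:arith} now give
\[
\sum_{v\text{ primitive}}\Phi\Big(\frac vL\Big)=\sum_{d\ge1}\mu(d)\sum_{k\ne0}\Phi\Big(\frac{dk}L\Big)=\lambda L^2+O(L\log L),
\]
where $\lambda=\zeta(2)^{-1}\int\Phi=O(1)$. Thus \eqref{eq:sigma} becomes $\sigma'(L)=\lambda/L+O(L^{-2}\log L)$. The error is integrable at infinity, so there is $\lambda'=O(1)$, independent of $L$, such that
\[
\sigma(L)=\lambda\log L+\lambda'+O(L^{-1}\log L).
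\]
Part 1) shows that $\lambda=\cI(W)/\zeta(2)$. Hence the limit \eqref{eq:C} exists and equals $\jb K^{-\ell}\lambda'$. Multiplying the last display by $\zeta(2)\jb K^{-\ell}/\log L$ proves 2). \qed

\section{Averaging over one period and proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:avg}

In this section $\|\cdot\|$ is the norm of $X^\ell(\Z^n_L)$, and absolute values of sequences are taken entry by entry. Set
\[
t=L^2s,\qquad \eta=\frac{L^2}{T_R}\lesssim\epsilon^2\log L .
\]
In the variable $s$, equation \eqref{eq:profile} becomes
\begin{equation}\label{eq:s}
\partial_sb=i\eta F(b,b,b),
\end{equation}
where $b(s)=a(L^2s)$ and
\[
F(b_1,b_2,b_3)(s)=\sum_{m\in\Z}e(-2ms)\,\cR_m\big(b_1(s),b_2(s),b_3(s)\big).
\]
This equation is invariant under $s\mapsto s+\frac12$.

\subsection{The flow over one period}

\begin{proposition}\label{prop:period}
Let $\|\alpha\|\le A$, and let $\eta\log L$ be sufficiently small in terms of $n,\ell,A$. Then \eqref{eq:s} has a solution on $[0,\frac12]$ with $b(0)=\alpha$, and
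\[
\sup_{0\le s\le1/2}\|b(s)-\alpha\|\lesssim\eta\log L,\qquad
\Big\|b\big(\tfrac12\big)-\alpha-\frac{i\eta}2\cR_0(\alpha)\Big\|\lesssim\eta^2\log^2L .
\]
The implicit constants depend only on $n,\ell,A$.
\end{proposition}

We construct $b$ as the restriction of a $1$-periodic function $b(s)=\sum_{\tau\in\Z}\widehat b(\tau)e(\tau s)$, each $\widehat b(\tau)$ being a sequence on $\Z^n_L$. Let $[b]$ denote the sequence $\sum_\tau|\widehat b(\tau)|$. Split $b=b^{\rm lo}+b^{\rm hi}$ into the frequencies $|\tau|\le L^4$ and $|\tau|>L^4$, and define
\[
\|b\|_Y=\sum_{|\tau|\le L^4}\|\widehat b(\tau)\|+L^2\,\big\|[b^{\rm hi}]\big\|.
\]
For fixed $L$ this norm is equivalent to $\|[b]\|$, so it defines a Banach space $Y$. We have
\[
\sup_s\|b(s)\|\le\|[b]\|\le\|b\|_Y,
\]
and $\|\alpha\|_Y=\|\alpha\|$ if $\alpha$ does not depend on $s$. The first part of the norm is suited to \eqref{eq:one}. The factor $L^2$ in the second part absorbs the loss in \eqref{eq:all}.

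Let $\vartheta(s)=\operatorname{dist}(s,\Z)$, whose Fourier coefficients are $O(\jb\tau^{-2})$. Define
\begin{equation}\label{eq:J}
Jf(s)=\widehat f(0)\,\vartheta(s)+\sum_{\tau\ne0}\widehat f(\tau)\,\frac{e(\tau s)-1}{2\pi i\tau}.
\end{equation}
Then $Jf$ is $1$-periodic, and $Jf(s)=\int_0^sf$ for $0\le s\le\frac12$.

\begin{lemma}\label{lem:tri}
We have $\|JF(b_1,b_2,b_3)\|_Y\lesssim\log L\;\|b_1\|_Y\|b_2\|_Y\|b_3\|_Y$.
\end{lemma}

\begin{proof}
Normalize $\|b_i\|_Y=1$, and let $f=F(b_1,b_2,b_3)$. Then
\begin{equation}\label{eq:fhat}
\widehat f(\tau)=\sum_{\tau_1-\tau_2+\tau_3-2m=\tau}\cR_m\big(\widehat b_1(\tau_1),\widehat b_2(\tau_2),\widehat b_3(\tau_3)\big).
\end{equation}
Hence $[f]\le\sum_m\cR_m([b_1],[b_2],[b_3])$, and \eqref{eq:all} gives
\begin{equation}\label{eq:crude}
\|[f]\|\lesssim L^2\,\|[b_1]\|\,\|[b_2]\|\,\|[b_3]\|\le L^2 .
\end{equation}
We claim that also
\begin{equation}\label{eq:fine}
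\sup_\tau\|\widehat f(\tau)\|\lesssim1.
\end{equation}
Expand each $b_i$ as $b_i^{\rm lo}+b_i^{\rm hi}$. Since $\|[b_i^{\rm hi}]\|\le L^{-2}$, every term with a high factor is $O(1)$ by the first inequality in \eqref{eq:crude}. In the term with three low factors, at most one $m$ occurs in \eqref{eq:fhat} for given $\tau,\tau_1,\tau_2,\tau_3$. By \eqref{eq:one}, this term is $\lesssim\prod_i\sum_{|\tau_i|\le L^4}\|\widehat b_i(\tau_i)\|\le1$. This proves \eqref{eq:fine}.

Now consider \eqref{eq:J}. By \eqref{eq:fine}, the first term has $Y$ norm $\lesssim1+L^2L^{-4}$. By \eqref{eq:fine} again, the terms with $0<|\tau|\le L^4$ have total norm $\lesssim\sum_{0<|\tau|\le L^4}|\tau|^{-1}\lesssim\log L$. The sum of the remaining terms has norm $\lesssim L^2L^{-4}\|[f]\|$, which is $O(1)$ by \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:period}]
By Lemma \ref{lem:tri}, the map $b\mapsto\alpha+i\eta JF(b)$ is a contraction of the ball $\|b\|_Y\le2A$ when $\eta\log L$ is small. Its fixed point solves \eqref{eq:s} on $[0,\frac12]$ and satisfies $\|b-\alpha\|_Y\lesssim\eta\log L$. A second application of the lemma gives
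\[
\|b-\alpha-i\eta JF(\alpha)\|_Y=\eta\,\|JF(b)-JF(\alpha)\|_Y\lesssim\eta\log L\,\|b-\alpha\|_Y\lesssim\eta^2\log^2L .
\]
Evaluate this at $s=\frac12$, where
\[
JF(\alpha)\big(\tfrac12\big)=\sum_m\cR_m(\alpha)\int_0^{1/2}e(-2ms)\,ds=\tfrac12\cR_0(\alpha).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
Constants may now depend on $B$ as well. Let $\delta=\delta_n(L)$ in the case of Theorem \ref{thm1}, and $\delta=1/L$ in the case of Theorem \ref{thm2}. By Theorem \ref{thm:asymp}, in both cases the restriction of $g$ to $\Z^n_L$ satisfies
\[
\|g(t)\|\le B,\qquad\|\partial_tg-i\cR_0(g)\|\lesssim\delta\qquad(0\le t\le M).
\]
By \eqref{eq:one}, $\cR_0$ is bounded and Lipschitz on the ball of radius $B+1$, uniformly in $L$. In particular $\|g(t)-g(t')\|\lesssim|t-t'|$.

Put $\kappa=\eta/2$, $g_j=g(j\kappa)$ and $\alpha_j=a(j\kappa T_R)=b(j/2)$. Also let
\[
\mathcal E=\delta+\eta\log^2L\lesssim\delta+\epsilon^2\log^3L,
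\]
which is as small as we wish under the hypotheses. Integrating the equation for $g$ gives, whenever $(j+1)\kappa\le M$,
\[
\|g_{j+1}-g_j-i\kappa\cR_0(g_j)\|\lesssim\kappa\delta+\kappa^2\lesssim\kappa\mathcal E .
\]
Suppose that the solution exists up to time $j\kappa T_R$ and that $e_j=\|\alpha_j-g_j\|\le1$. Proposition \ref{prop:period} with $A=B+1$ continues it for one more period, and gives
\[
\|\alpha_{j+1}-\alpha_j-i\kappa\cR_0(\alpha_j)\|\lesssim\kappa\mathcal E .
\]
Subtracting the last two estimates, we find
\[
e_{j+1}\le(1+C_1\kappa)\,e_j+C_1\kappa\,\mathcal E,\qquad C_1=C_1(n,\ell,B).
\]
Choose $c$ and $C$ so that $\mathcal E\exp(C_1M)\le1$ and Proposition \ref{prop:period} applies. Since $e_0=0$, induction gives
\[
e_j\le\big((1+C_1\kappa)^j-1\big)\mathcal E\le\mathcal E\exp(C_1M)\le1\qquad\text{for all $j$ with }j\kappa\le M .
\]
In particular the solution exists on $[0,MT_R]$. Finally, for $t$ in this interval with $j\kappa\le t/T_R<(j+1)\kappa$, we have $\|a(t)-\alpha_j\|\lesssim\eta\log L$ and $\|g(t/T_R)-g_j\|\lesssim\kappa$. Both are $O(\mathcal E)$, and the two theorems are proved. \qed

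\section{Higher power nonlinearities}\label{sec:p}

The argument also applies to the nonlinearity $\epsilon^{2p}|u|^{2p}u$, for integers $n,p\ge1$ with $\nu=np\ge2$. As observed in \cite[Section 7]{BGHS}, the resonance condition is again bilinear. For $x=(x_1,\dots,x_p)$ and $y=(y_1,\dots,y_p)$ in $(\R^n)^p=\R^\nu$, put $P_i=K+y_1+\dots+y_i$ for $0\le i\le p$, and
\[
K_{2i-1}=P_{i-1}+x_i,\qquad K_{2i}=P_{i-1}+x_i+y_i\quad(1\le i\le p),\qquad K_{2p+1}=P_p .
\]
This parametrizes the solutions of $K_1-K_2+\dots+K_{2p+1}=K$, and both the map and its inverse have integer coefficients. Summing the identities
\[
|K_{2i-1}|^2-|K_{2i}|^2+|P_i|^2-|P_{i-1}|^2=-2x_i\cdot y_i
\]
shows that the resonance function is $-2x\cdot y$. Let
\[
W_K=f_1(K_1)\overline{f_2(K_2)}\cdots f_{2p+1}(K_{2p+1}),\qquad w_K=\prod_{i=1}^{2p+1}\jb{K_i},
\]
and define $\cR_m$, $\cT$ and $\cC$ as before, using lattice sums on $\R^\nu\times\R^\nu$ and $Z=Z_\nu(L)$. Then \eqref{eq:profile} holds with $T_R=L^{2\nu}/(\epsilon^{2p}Z)$.

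Proposition \ref{prop:local} and Lemma \ref{lem:count} are used in dimension $\nu$. Lemma \ref{lem:weight} still holds for $\ell>n$, because any $2p$ of the $K_i$ run once through a translate of $\Z^{2\nu}$ as $(x,y)$ runs through $\Z^{2\nu}$. The rest of Sections \ref{sec:upper}--\ref{sec:avg} is unchanged, with $2p+1$ factors in place of three.

Theorem \ref{thm1} therefore holds for this equation, with $X^{\ell+\nu,\nu+1}$, $\delta_\nu(L)$ and $\epsilon^{2p}$ in place of $X^{\ell+n,n+1}$, $\delta_n(L)$ and $\epsilon^2$. When $\nu=2$, Theorem \ref{thm2} holds with $\epsilon^{2p}$ in place of $\epsilon^2$. For large $p$ these spaces require more regularity and decay than those listed for the lattice sum asymptotics sketched in \cite[Section 7]{BGHS}, and we do not claim to recover those exponents.

\end{document}
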